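# The GKLS theorem without norm continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which quantum dynamical semigroups arise from an unbounded Gorini–Kossakowski–Lindblad–Sudarshan (GKLS) generator by Kato's minimal construction. Every semigroup whose dual preserves the compact operators arises in this way, with no assumption on the domain of its generator. In general, a semigroup arises in this way if and only if its Arveson product system is of type I. This answers a question of Siemon, Holevo and Werner. For trace-preserving semigroups, another equivalent condition is that some Hamiltonian with compact resolvent grows at a bounded rate. This gives a necessary and sufficient Lyapunov criterion for honesty.

## 1. Introduction

Let $H$ be a separable complex Hilbert space. Write $p_\psi=|\psi\rangle\langle\psi|$ and $x[\psi]=\langle\psi,x\psi\rangle$. A *quantum dynamical semigroup* (QDS) is a $C_0$-semigroup $T=(T_t)$ of completely positive, trace non-increasing maps on the trace class. We denote its generator by $\mathcal L$, its resolvent by $R_\lambda$, and its dual on $\mathcal B(H)$ by $T_t^*$. Weak\* convergence of trace class operators means convergence against compact operators.

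A *GKLS pair* $(K,L)$ consists of the generator $K$ of a contraction semigroup $C_t$ on $H$ and countably many linear maps $L_k:D(K)\to H$ with
$$\sum_k\|L_k\psi\|^2\le -2\operatorname{Re}\langle\psi,K\psi\rangle .$$
A QDS *solves the master equation* of the pair if, for every $\psi\in D(K)$, we have $p_\psi\in D(\mathcal L)$ and
$$\mathcal Lp_\psi=|K\psi\rangle\langle\psi|+|\psi\rangle\langle K\psi|+\sum_k p_{L_k\psi}.\tag{1}$$

Kato's construction [K], adapted by Davies [D1], produces a minimal solution. A QDS is *standard* if it is the minimal solution for some pair [H, SHW]. A minimal solution is *honest* if it loses no trace beyond what (1) prescribes; the precise criterion is (K3) below.

Honesty theory, developed for abstract state spaces by Arlotti, Lods and Mokhtar-Kharroubi [ALM], starts from a given splitting of the generator. We ask which semigroups have such a splitting, and how honesty can be recognised from the semigroup itself.

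### Previous results

- Norm-continuous semigroups are standard [GKS, Li].
- Without norm continuity, Davies [D2] obtained a standard representation assuming an invariant pure state. Holevo [H] obtained the GKLS form assuming that $p_\psi\in D(\mathcal L)$ for all $\psi$ in a dense subspace, and also treated covariant semigroups. Androulakis and Ziemke [AZ] obtained partial forms assuming finite-rank operators in the domain of the dual generator.
- Non-standard semigroups exist [H, SHW].
- Product systems give another classification, into types I, II and III [A]. Type I is known for bounded generators [P2, A] and for quantized convolution semigroups [M]. Powers [P1, P2] constructed examples of the other two types. Siemon, Holevo and Werner [SHW, §V] ask how standardness and type I are related.
- Honesty has resolvent and Dyson–Phillips characterisations [ALM, W], and there are sufficient conditions of Lyapunov type [CF].

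### New results

**Theorem A.** *If every $T_t^*$ maps compact operators to compact operators, then $T$ is standard.*

This covers every $C_0$-semigroup of completely positive contractions on the $C^*$-algebra of compact operators. The hypothesis holds whenever $\operatorname{tr}T_t^*x\le\operatorname{tr}x$ for $x\ge0$. In particular, all semigroups of unital channels and all trace-symmetric QDSs are standard.

**Theorem B.** *A QDS is standard if and only if it is of type I. Every non-minimal solution of a master equation is of type II, and hence is not standard.*

**Theorem C.** *For a QDS $T$ the following are equivalent.*

*(a) $T$ is standard and honest.*

*(b) The pure states in $D(\mathcal L)$ span a core of $\mathcal L$.*

*(c) There are $\omega\ge0$ and a self-adjoint $G\ge1$ with compact inverse such that*
$$\operatorname{tr}(G\,T_t\rho)\le e^{\omega t}\operatorname{tr}(G\rho)\qquad(\rho\ge0,\ t\ge0).$$

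*If they hold, any $\omega>0$ can be prescribed in (c).*

The traces in (c) take values in $[0,\infty]$. A trace-preserving minimal solution is honest. So for trace-preserving semigroups,
$$\text{standard}\iff\text{type I}\iff\text{(b)}\iff\text{(c)}.$$
In particular, every quantum Markov semigroup that is energy-limited in the sense of [vL], for a reference Hamiltonian with compact resolvent, has a GKLS generator. Likewise, an $E_0$-semigroup $\alpha$ is of type I exactly when $\alpha_t(G)\le e^tG$ for some $G\ge1$ with compact inverse.

The criterion can also be stated in terms of the coefficients.

**Corollary.** *The minimal solution for $(K,L)$ is honest if and only if there are operators $0\le g_n\le1$, with $1-g_n$ compact and $g_n\to0$ strongly, such that*
$$2\operatorname{Re}\langle K\psi,g_n\psi\rangle+\sum_k g_n[L_k\psi]\le g_n[\psi]\qquad(\psi\in D(K)).$$

These results rest on a dichotomy. Put
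$$D_T=\{\psi\in H:\ \|T_tp_\psi-p_\psi\|_1=O(t)\text{ as }t\downarrow0\}.$$
Call a bounded self-adjoint $x$ a *barrier* if its positive part is compact and nonzero, and $T_t^*x\ge x-ct$ for some constant $c\ge0$ and all $t\in[0,1]$. Units are defined in §2.2.

**Theorem D.** *The following are equivalent: (i) $T$ has a unit; (ii) $D_T\ne\{0\}$; (iii) $T$ has a barrier.*

*If they hold, there is a GKLS pair with $D(K)=D_T$ such that, for $\psi\in D_T$, the right side of (1) is the weak\* derivative of $T_tp_\psi$ at $t=0$. Its minimal solution $S$ depends only on $T$, and $S\le T$. If $T$ solves any master equation, then $S$ is the minimal solution of that equation.*

Here $S\le T$ means $S_t\rho\le T_t\rho$ for all $\rho\ge0$ and $t\ge0$.

The implication (a)⇒(b) is the closure criterion of [ALM], and "standard ⇒ type I" follows from the Fock dilation sketched in [SHW]. To my knowledge, Theorems A and D and the remaining implications are new. Theorem A and the equivalence (a)⇔(c) are noncommutative counterparts of results on countable Markov chains by Reuter and Riley [RR] and by Spieksma [Sp].

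The main new step is (iii)⇒(i). Classically, one applies the maximum principle at a state where the barrier is largest, and small perturbations of the barrier do not move that state. A top eigenvector does move. We use Brouwer's theorem to choose the eigenvector and the perturbation simultaneously.

## 2. Preliminaries

### 2.1 Kato's construction

Given a pair, write $L\psi=\sum_ke_k\otimes L_k\psi\in\mathfrak k\otimes H$, where $(e_k)$ is an orthonormal basis of a separable Hilbert space $\mathfrak k$. Let $A$ generate $U_t\rho=C_t\rho C_t^*$.

The operators $p_\psi$, $\psi\in D(K)$, span a core of $A$. The formula $Bp_\psi=\sum_kp_{L_k\psi}$ extends to an $A$-bounded positive map on $D(A)$, with $\operatorname{tr}(A+B)\rho\le0$ for $\rho\in D(A)_+$. Thus (1) is equivalent to $\mathcal L\supset A+B$. For $\lambda>0$ put
$$R^0_\lambda=(\lambda-A)^{-1},\qquad J_\lambda=BR_\lambda^0,\qquad Q_\lambda=J_\lambda^* .$$
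The map $J_\lambda$ is completely positive and trace non-increasing. See [SHW, §II] for these facts.

We use the following properties of the minimal solution $S$ [ALM, Theorem 2.1 and its proof, Theorem 2.3, §§3.1–3.2].

**(K1)** $S$ is the smallest solution. Its resolvent is $R^S_\lambda=\sum_nR_\lambda^0J_\lambda^n$, with strong convergence. Also, $S$ is the strong limit as $r\uparrow1$ of the positive semigroups generated by $A+rB$ on $D(A)$.

**(K2)** $S_t=\sum_nS_t^{(n)}$, where $S_t^{(0)}=U_t$ and $S_t^{(n+1)}\rho=\int_0^tS^{(n)}_{t-r}BU_r\rho\,dr$ for $\rho\in D(A)$. Each $S_t^{(n)}$ is bounded and positive.

**(K3)** $S$ is honest if and only if its generator is $\overline{A+B}$. This holds if and only if $\operatorname{tr}J_\lambda^n\rho\to0$ for all $\rho\ge0$, for one or equivalently all $\lambda>0$.

For $\psi\in D(K)$, the integral $R^0_\lambda p_\psi=\int_0^\infty e^{-\lambda t}p_{C_t\psi}\,dt$ converges in the graph norm of $A$. Hence, for bounded $x$,
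$$(x-Q_\lambda x)[\psi]=\int_0^\infty e^{-\lambda t}\operatorname{tr}\big(x(\lambda-A-B)p_{C_t\psi}\big)\,dt.\tag{2}$$

**Lemma 1.** *If $x$ is compact, then $\operatorname{tr}(xJ_\lambda^n\rho)\to0$ for every $\rho\ge0$.*

*Proof.* The operator $z=R_\lambda^{0*}1=\int_0^\infty e^{-\lambda t}C_t^*C_t\,dt$ is positive and injective. By (K1), $\operatorname{tr}(zJ_\lambda^n\rho)\to0$.

Since $z$ is an increasing strong limit of positive compact operators, $\tau\mapsto\operatorname{tr}(z\tau)$ is weak\* lower semicontinuous on positive $\tau$. So every weak\* cluster point $\tau$ of the bounded sequence $J_\lambda^n\rho$ satisfies $\operatorname{tr}(z\tau)=0$. Hence $\tau=0$. ∎

### 2.2 Product systems

A *dilation* of $T$ consists of Hilbert spaces $E_t$ ($t>0$), associative unitary identifications $E_s\otimes E_t=E_{s+t}$, and contractions $V_t:H\to E_t\otimes H$ such that
$$V_{s+t}=(1\otimes V_t)V_s,\qquad T_t^*x=V_t^*(1\otimes x)V_t .$$
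For $\xi\in E_t$ put $V(\xi)=(\langle\xi|\otimes1)V_t$. Then $\|V(\xi)\|\le\|\xi\|$ and $V(\xi\otimes\eta)=V(\eta)V(\xi)$.

The subspace $F_t=\{\xi\in E_t:V(\xi)=0\}^\perp$ is the minimal Stinespring space of $T_t$. For partitions $\pi=(t_1,\dots,t_n)$ of $t$, the subspaces $F_\pi=F_{t_1}\otimes\dots\otimes F_{t_n}$ increase under refinement. The dilation is *minimal* if their union is dense in $E_t$ for each $t$.

The minimal dilation exists and is unique up to isomorphism, being the inductive limit of the $F_\pi$. Its spaces $E_t$ form the *product system* of $T$ [Bh, BS, M]. From now on $(E_t,V_t)$ is the minimal dilation.

A *unit* is a family $u_t\in E_t$ with $u_{s+t}=u_s\otimes u_t$ and $V(u_t)\to1$ strongly as $t\downarrow0$. We write $K^u$ for the generator of the $C_0$-semigroup $V(u_t)$. The semigroup $T$ is of *type III* if it has no unit. It is of *type I* if it has units and the products $u^1_{t_1}\otimes\dots\otimes u^n_{t_n}$ of units are total in each $E_t$. Otherwise it is of *type II*.

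Let $\mathcal Z_t$ be the set of operators $Z$ such that $\rho\mapsto T_t\rho-Z\rho Z^*$ is completely positive. By the Radon–Nikodym theorem for completely positive maps,
$$\mathcal Z_t=\{V(\xi):\xi\in F_t,\ \|\xi\|\le1\}.$$
Clearly $\mathcal Z_s\mathcal Z_t\subset\mathcal Z_{s+t}$. If $\xi_n\to\xi$ weakly, then $\langle\xi_n|\otimes1\to\langle\xi|\otimes1$ strongly. Hence **$\mathcal Z_t$ is sequentially compact in the strong operator topology.**

For a unit vector $\psi\in H$, put $\xi_t^\psi=(1\otimes\langle\psi|)V_t\psi$. Then $\|\xi_t^\psi\|\le1$, and expansion in a basis of $E_t$ gives
$$V(\xi_t^\psi)\psi=T_t(p_\psi)\psi.\tag{3}$$

The next lemma is standard (compare [A, BM]). We prove it for the present definitions.

**Lemma 2.** *(a) For units $u,v$ there is $\kappa(u,v)\in\mathbb C$ with $\langle u_t,v_t\rangle=e^{t\kappa(u,v)}$.*

*(b) If $C_t$ is a $C_0$-semigroup with $C_t\in\mathcal Z_t$ for all $t>0$, then $C_t=V(u_t)$ for a unit $u$.*

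*Proof.* (a) The function $\log\|u_t\|$ is additive and bounded below near $0$, so it is linear. Thus $\|u_t\|\to1$. Also $\langle u_t,\xi_t^\psi\rangle=\langle\psi,V(u_t)\psi\rangle\to1$, so $\|u_t-\xi_t^\psi\|\to0$. The same holds for $v$. Hence the multiplicative function $\langle u_t,v_t\rangle$ tends to $1$ at $0$, and is therefore an exponential.

(b) Write $C_t=V(\eta_t)$ with $\eta_t\in F_t$ and $\|\eta_t\|\le1$. Put $\eta_\pi=\eta_{t_1}\otimes\dots\otimes\eta_{t_n}$. Since $V(\eta_\pi)=C_t$, the projection of $\eta_\pi$ onto $F_t$ is $\eta_t$.

Applying this on each interval shows that, if $\pi'$ refines $\pi$, the projection of $\eta_{\pi'}$ onto $F_\pi$ is $\eta_\pi$. Therefore $\|\eta_{\pi'}-\eta_\pi\|^2=\|\eta_{\pi'}\|^2-\|\eta_\pi\|^2$, and the bounded net $(\eta_\pi)$ converges. Its limit $u_t$ satisfies $V(u_t)=C_t$ and $u_{s+t}=u_s\otimes u_t$. ∎

*Remark.* For trace-preserving $T$, our units are the usual units of the minimal $E_0$-dilation $\alpha$. There $E_t$ is the space of intertwiners of $\alpha_t$, one has $V(\xi)=\xi^*|_H$, and units are required to be strongly continuous. That requirement implies ours. Conversely, our condition and $\|u_t\|\to1$ give $u_t\psi\to\psi$ for $\psi\in H$. Then $u_ta\psi=\alpha_t(a)u_t\psi\to a\psi$ for every bounded $a$ on the dilation space, which is strong continuity.

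## 3. Constructing a unit

If $Z$ is a contraction, $\|\psi\|=1$ and $\|Z\psi-\psi\|\le Mh$, then for all $m\ge1$,
$$\|Z^m\psi-\psi\|\le Mmh,\qquad \|Z^{*m}\psi-\psi\|^2\le2\operatorname{Re}\langle\psi,\psi-Z^m\psi\rangle\le2Mmh.\tag{4}$$
The bound on the adjoint is useful because it survives weak limits of $\psi$. Indeed,
$$Y_n\to Y\text{ strongly and }\psi_n\to\psi\text{ weakly}\quad\Longrightarrow\quad Y_n^*\psi_n\to Y^*\psi\text{ weakly}.\tag{5}$$

**Lemma 3.** *Suppose that for each $h=2^{-n}$ there are $Z_h\in\mathcal Z_h$ and $\psi_h$ in the unit ball of $H$ with*
$$\|Z_h^{*m}\psi_h-\psi_h\|^2\le2Mmh\qquad(m\ge1),\tag{6}$$
*where $M$ is independent of $h$. Suppose that $\psi_h$ does not tend weakly to $0$. Then there is a unit $u$ such that, along a subsequence, $Z_h^{t/h}\to V(u_t)$ strongly for all dyadic $t>0$.*

*Proof.* By compactness and a diagonal argument, we may assume that $\psi_h\to\psi\ne0$ weakly and that $Z_h^{t/h}\to C_t\in\mathcal Z_t$ strongly for each dyadic $t$. Then $C_{s+t}=C_sC_t$. By (5) and (6), $\|C_t^*\psi-\psi\|^2\le2Mt$.

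Let $\langle\psi,\phi\rangle\ne0$ and let $t\downarrow0$ through dyadic values. Since $p_{C_t\phi}\le T_tp_\phi\to p_\phi$, the component of $C_t\phi$ orthogonal to $\phi$ tends to $0$. So $C_t\phi=c_t\phi+o(1)$ with scalars $c_t$. Now
$$\langle\psi,C_t\phi\rangle=\langle C_t^*\psi,\phi\rangle\to\langle\psi,\phi\rangle,$$
which forces $c_t\to1$. Such vectors $\phi$ are dense, so $C_t\to1$ strongly.

The orbits of $C_t$ are therefore uniformly continuous on the dyadic numbers, and $C_t$ extends to a $C_0$-semigroup. By continuity, $C_t\in\mathcal Z_t$ for all $t>0$. Apply Lemma 2(b). ∎

**Lemma 4.** *If $0\ne\psi\in D_T$, there is a unit $u$ with $\psi\in D(K^u)$.*

*Proof.* Normalise $\psi$ and put $Z_h=V(\xi_h^\psi)$. By (3), $\|Z_h\psi-\psi\|\le Mh$ for some $M$. By (4) and Lemma 3, there is a unit with $\|V(u_t)\psi-\psi\|\le Mt$. In a Hilbert space, this bound implies $\psi\in D(K^u)$. ∎

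**Proposition 5.** *If $T$ has a barrier, then it has a unit.*

*Proof.* **Step 1: a simple top eigenvalue.** For bounded $y$ we have
$$\|T_t^*R_\lambda^*y-R_\lambda^*y\|\le2t\|y\|.\tag{7}$$
The top of the spectrum of the barrier $x$ is a positive isolated eigenvalue with a finite-dimensional eigenspace $H_0$. Choose a unit vector $\phi\in H_0$. For large $\lambda$, the compression of $z=\lambda R_\lambda^*p_\phi$ to $H_0$ is close to $p_\phi$, so its top eigenvalue is simple.

By first-order perturbation theory, for small $s>0$ the top of the spectrum of $x+sz$ is a positive, simple, isolated eigenvalue. Replace $x$ by $x+sz$, and enlarge $c$ using (7). We then have, for a unit vector $\psi_0$ and constants $0<\gamma\le\mu$,
$$T_t^*x\ge x-ct\quad(0\le t\le1),\qquad x\psi_0=\mu\psi_0,\qquad x\le\mu-\gamma\ \text{ on }\psi_0^\perp .$$
Only these properties are used below. Put $\varepsilon=\gamma/4$ and $M=1+(c+2)/\varepsilon$.

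**Step 2: finite-dimensional perturbations.** Fix $h=2^{-n}$. Let $x'$ equal $\mu$ on $\mathbb C\psi_0$ and $h\lfloor x/h\rfloor$ on $\psi_0^\perp$. Then $\|x-x'\|\le h$, so
$$T_h^*x'\ge x'-(c+2)h .$$
Since $x'$ has finite spectrum, there are finite-rank projections $q_N\uparrow1$ that commute with $x'$ and fix $\psi_0$.

Fix $N$. Let $\Omega$ be the set of self-adjoint $g=q_Ngq_N$ with Hilbert–Schmidt norm $\|g\|_2\le1$. By min–max, for $g\in\Omega$ the top of the spectrum of $x'+\varepsilon g$ is a simple eigenvalue $\mu_g\ge\mu-\varepsilon>0$. The rest of the spectrum lies in $(-\infty,\mu-3\varepsilon]$.

Let $\psi_g$ be a corresponding unit eigenvector. The spectral gap makes $g\mapsto p_{\psi_g}$ continuous. We have $\psi_g\in q_NH$, because $x'+\varepsilon g$ commutes with $q_N$ and is at most $\mu-\gamma$ on $(1-q_N)H$. Moreover,
$$\mu-2\varepsilon\le x'[\psi_g]\le\mu-\gamma\big(1-|\langle\psi_0,\psi_g\rangle|^2\big).$$
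So we can choose the phase such that $\langle\psi_0,\psi_g\rangle\ge2^{-1/2}$.

**Step 3: the fixed point.** Put $\Delta(g)=q_N(T_hp_{\psi_g}-p_{\psi_g})q_N$. The map
$$g\longmapsto\frac{\Delta(g)}{h+\|\Delta(g)\|_2}$$
sends $\Omega$ continuously into itself. By Brouwer's theorem it has a fixed point $g$. Write $p=p_{\psi_g}$ and $\Delta=\Delta(g)$. Since $x'+\varepsilon g\le\mu_g$ on all of $H$,
$$\operatorname{tr}\big((x'+\varepsilon g)(T_hp-p)\big)\le\mu_g(\operatorname{tr}T_hp-1)\le0 .$$
Consequently,
$$\varepsilon(\|\Delta\|_2-h)\le\frac{\varepsilon\|\Delta\|_2^2}{h+\|\Delta\|_2}=\varepsilon\operatorname{tr}\big(g(T_hp-p)\big)\le\operatorname{tr}\big((x'-T_h^*x')p\big)\le(c+2)h .$$
Thus $\|\Delta\|_2\le Mh$.

**Step 4: passing to the limit.** Let $\phi_N$ be the vector $\psi_g$ at the fixed point. Put $Z_{h,N}=V(\xi_h^{\phi_N})\in\mathcal Z_h$ and $Y_N=q_NZ_{h,N}q_N$. By (3), $Y_N\phi_N-\phi_N=\Delta\phi_N$. So (4) gives
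$$\|Y_N^{*m}\phi_N-\phi_N\|^2\le2Mmh\qquad(m\ge1).$$
Along a subsequence, $Z_{h,N}\to Z_h\in\mathcal Z_h$ strongly and $\phi_N\to\psi_h$ weakly. Then $Y_N^m\to Z_h^m$ strongly, and (5) yields (6). Finally, $\langle\psi_0,\psi_h\rangle\ge2^{-1/2}$ for every $h$, so Lemma 3 applies. ∎

## 4. Proof of Theorem D

Lemma 4 and Proposition 5 give (ii)⇒(i) and (iii)⇒(i).

Now let $u$ be a unit. Multiplying it by a scalar exponential, assume $\|u_t\|=1$. Put $C_t=V(u_t)$ and $K=K^u$. Decompose
$$V_t\psi=u_t\otimes C_t\psi+W_t\psi,\qquad W_t\psi\in u_t^\perp\otimes H .$$
Then
$$(T_t^*x)[\psi]=x[C_t\psi]+(1\otimes x)[W_t\psi],\qquad\|W_t\psi\|^2\le\|\psi\|^2-\|C_t\psi\|^2.\tag{8}$$
This shows that $D(K)\subset D_T$, which gives (ii). For $0\ne\phi\in D(K^*)$, the inequality $T_t^*p_\phi\ge p_{C_t^*\phi}$ shows that $p_\phi$ is a barrier, which gives (iii).

**The jump operators.** Let $\mathcal U$ be any ultrafilter on $(0,1)$ converging to $0$. Let $\mathcal E$ be the Hilbert space ultraproduct of the $E_t$. Its elements are classes of bounded families $(\zeta_t)$, with inner product $\lim_{\mathcal U}\langle\zeta_t,\zeta'_t\rangle$. For $\phi\in H$ and $\psi\in D(K)$ define
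$$\ell(\phi,\psi)=\big(t^{-1/2}(1\otimes\langle\phi|)W_t\psi\big)_t\in\mathcal E .$$
By (8), for any orthonormal basis $(\phi_i)$ of $H$,
$$\sum_i\|\ell(\phi_i,\psi)\|^2\le-2\operatorname{Re}\langle\psi,K\psi\rangle .$$
In particular, $\ell$ is jointly continuous when $D(K)$ carries the graph norm. So the closed span $\mathfrak k$ of its values is separable.

Put $L\psi=\sum_i\ell(\phi_i,\psi)\otimes\phi_i\in\mathfrak k\otimes H$. Then $(K,L)$ is a GKLS pair, and $(1\otimes\langle\phi|)L\psi=\ell(\phi,\psi)$. Let $A,B,Q_\lambda,S$ be associated with this pair as in §2.1.

By construction,
$$\lim_{\mathcal U}t^{-1}(1\otimes x)[W_t\psi]=(1\otimes x)[L\psi]$$
for $x=p_\phi$, and hence for all compact $x$. For bounded $x\ge0$, approximation from below by compact operators gives the inequality "$\ge$". Together with (8), this shows that for $\psi\in D(K)$ and $x\ge0$,
$$\lim_{\mathcal U}t^{-1}(T_t^*x-x)[\psi]\ \ge\ \operatorname{tr}\big(x(A+B)p_\psi\big),\quad\text{with equality if $x$ is compact.}\tag{9}$$

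**Domination.** Take a bounded $y\ge0$ and $x=R_\lambda^*y$. The left side of (9) is then $(\lambda x-y)[\psi]$. So $\operatorname{tr}(x(\lambda-A-B)p_\psi)\ge y[\psi]$, and (2) gives
$$x\ge R_\lambda^{0*}y+Q_\lambda x,\quad\text{with equality if $x$ is compact.}\tag{10}$$
Iterating and using (K1), we get $R_\lambda^*y\ge R_\lambda^{S*}y$. The exponential formula $T_t\rho=\lim_n(\frac ntR_{n/t})^n\rho$ now gives $S\le T$.

**The weak\* derivative.** Let $x\ge0$ be compact and $\psi\in D(K)$. From $S\le T$ and (9),
$$\liminf_{t\downarrow0}t^{-1}(T_t^*x-x)[\psi]\ \ge\ \operatorname{tr}\big(x(A+B)p_\psi\big)=\lim_{\mathcal U}t^{-1}(T_t^*x-x)[\psi].$$
Since $\mathcal U$ was arbitrary, the ordinary limit exists. Therefore
$$t^{-1}(T_tp_\psi-p_\psi)\longrightarrow(A+B)p_\psi\quad\text{weak*}.\tag{11}$$

**Other units.** Let $v$ be any unit. By Lemma 2(a), we may rescale it so that $\langle u_t,v_t\rangle=1$; this does not change $D(K^v)$. For two such units,
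$$\langle v_t-u_t,w_t-u_t\rangle=e^{t\kappa(v,w)}-1 .$$
Hence $b(v)=(t^{-1/2}(v_t-u_t))_t$ belongs to $\mathcal E$, and
$$\langle b(v),b(w)\rangle=\kappa(v,w).\tag{12}$$
For $\psi\in D(K)$ we have
$$V(v_t)\psi=C_t\psi+(\langle v_t-u_t|\otimes1)W_t\psi .$$
The last term is $O(t)$, so $\psi\in D(K^v)$. Exchanging the roles of the two units gives $D(K^v)=D(K)$. With Lemma 4, this proves $D_T=D(K)$.

For later use, subtract $\psi$ in the last display, divide by $t$, pair with $\phi\in H$, and take the limit along $\mathcal U$. This gives
$$K^v=K+L_{a(v)},\qquad\text{where }L_a=(\langle a|\otimes1)L,\tag{13}$$
and $a(v)$ is the orthogonal projection of $b(v)$ onto $\mathfrak k$.

**Independence of choices.** By (11) and $D(K)=D_T$, the master equation of $(K,L)$ is determined by $T$. Hence so is its smallest solution $S$.

Finally, suppose that $T$ solves the master equation of a pair $(K',L')$, with associated operators $A',B',J'_\lambda$. Then
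$$R_\lambda-(\lambda-A')^{-1}=R_\lambda J'_\lambda$$
is completely positive. The exponential formula gives $e^{tK'}\in\mathcal Z_t$. By Lemma 2(b), $K'$ comes from a unit, so $D(K')=D_T$. By (11), the two master equations coincide, and so do their minimal solutions. ∎

## 5. Proof of Theorem A

The restriction of $T^*$ to the compact operators is a weakly continuous semigroup, hence a $C_0$-semigroup. So $R_\lambda^*$ preserves compactness.

Let $y\ge0$ be compact and nonzero. Then $x=R_\lambda^*y$ is positive, compact and nonzero, and by (7) it is a barrier. So §4 applies, and (10) holds with equality. Iterating,
$$x=\sum_{k<n}Q_\lambda^kR_\lambda^{0*}y+Q_\lambda^nx .$$
The last term tends weakly to $0$ by Lemma 1. By (K1), $R_\lambda^*y=R_\lambda^{S*}y$ for every compact $y\ge0$. Hence $R_\lambda=R_\lambda^S$ and $T=S$. ∎

## 6. Proof of Theorem B

### The Fock dilation of a minimal solution

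We give the details of the construction sketched in [SHW, §II]. For a pair $(K,L)$, let
$$\Gamma_t=\bigoplus_{n\ge0}L^2\big(\{0<s_1<\dots<s_n<t\};\mathfrak k^{\otimes n}\big)$$
be the symmetric Fock space over $L^2([0,t];\mathfrak k)$. Concatenation identifies $\Gamma_s\otimes\Gamma_t$ with $\Gamma_{s+t}$.

The exponential vectors $\operatorname{Exp}(f)=\bigoplus_nf(s_1)\otimes\dots\otimes f(s_n)$ satisfy $\langle\operatorname{Exp}f,\operatorname{Exp}f'\rangle=e^{\langle f,f'\rangle}$. Those of step functions are total. Write $e_t(a)=\operatorname{Exp}(a1_{[0,t]})$ for $a\in\mathfrak k$.

Put $X_t^{(0)}=C_t$. For $\psi\in D(K)$ define recursively
$$(X_t^{(n+1)}\psi)(r,r+s_1,\dots,r+s_n)=\big((1_{\mathfrak k}\otimes X^{(n)}_{t-r})LC_r\psi\big)(s_1,\dots,s_n).\tag{14}$$
By induction and (K2), the partial trace of $p_{X_t^{(n+1)}\psi}$ over $\Gamma_t$ is
$$\int_0^tS^{(n)}_{t-r}Bp_{C_r\psi}\,dr=S_t^{(n+1)}p_\psi .$$
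So at each stage $X_t^{(n+1)}$ extends to a contraction on $H$. Viewing $\Gamma_t\subset\Gamma_\infty$, it is strongly continuous in $t$ by dominated convergence, and the recursion can continue. Thus $X_t=\bigoplus_nX_t^{(n)}$ is a contraction with $S_t^*x=X_t^*(1\otimes x)X_t$.

Splitting (14) into the cases $r<s$ and $r>s$ gives, by induction,
$$X^{(n)}_{s+t}=\sum_{k=0}^n(1\otimes X_t^{(n-k)})X_s^{(k)}.$$
So $(\Gamma_t,X_t)$ is a dilation of $S$. As before, write $X(\xi)=(\langle\xi|\otimes1)X_t$.

The operators $C_t^a=X(e_t(a))$ form a semigroup. It is strongly continuous because $\|C_t^a-C_t\|^2\le e^{t\|a\|^2}-1$. By (14),
$$C_t^a\psi=C_t\psi+\int_0^tC^a_{t-r}L_aC_r\psi\,dr\qquad(\psi\in D(K)).$$
Hence the generator of $C^a$ extends $K+L_a$.

### Standard implies type I

Let $T=S$. By uniqueness of the minimal dilation, $E_t$ is the closed union of the subspaces $F_\pi$ of $\Gamma_t$. The orthogonal projections $P_t:\Gamma_t\to E_t$ satisfy $P_{s+t}=P_s\otimes P_t$ and $X(P_t\xi)=X(\xi)$.

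So $P_te_t(a)$ is a unit for each $a\in\mathfrak k$. Products of these units are the images under $P_t$ of the exponential vectors of step functions. They are therefore total in $E_t$.

### Type I implies standard

Let $T$ be of type I, and take $u$, $(K,L)$ and $S$ from §4. By (13), the generator of $C^{a(v)}$ extends the generator $K^v$. The two must then be equal, so
$$V(v_t)=X\big(e_t(a(v))\big).\tag{15}$$

Divide $[0,t]$ into consecutive intervals $I_i$ of lengths $t_i$. Consider the assignment
$$v^1_{t_1}\otimes\dots\otimes v^n_{t_n}\longmapsto\operatorname{Exp}\Big(\sum_ib(v^i)1_{I_i}\Big).$$
It preserves inner products, as one sees from (12) after passing to a common refinement. Since $T$ is of type I, it extends to an isometry from $E_t$ into the Fock space over $L^2([0,t];\mathcal E)$.

Compose it with the second quantization of the projection $\mathcal E\to\mathfrak k$. This gives a contraction $\Lambda_t:E_t\to\Gamma_t$ with
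$$\Lambda_t(v^1_{t_1}\otimes\dots\otimes v^n_{t_n})=e_{t_1}(a(v^1))\otimes\dots\otimes e_{t_n}(a(v^n)).$$
By (15), $V(\xi)=X(\Lambda_t\xi)$ for products of units, and hence for all $\xi\in E_t$. That is, $V_t=(\Lambda_t^*\otimes1)X_t$. For $x\ge0$ it follows that
$$T_t^*x=X_t^*(\Lambda_t\Lambda_t^*\otimes x)X_t\le S_t^*x .$$
Since also $S\le T$, we conclude that $T=S$.

### Non-minimal solutions

Let $T$ solve a master equation. Then $D_T\neq\{0\}$, so by Theorem D it has a unit and $S$ is the minimal solution of that equation. If $T$ is of type I, we have just shown that $T=S$. So a non-minimal solution is of type II. ∎

## 7. Proof of Theorem C

### (a)⇔(b)

The operators $p_\psi$, $\psi\in D(K)$, span a core of $A$, and hence of $\overline{A+B}$. So (a)⇒(b) follows from (K3).

Assume (b). Then $D_T\ne\{0\}$ and §4 applies. If $p_\psi\in D(\mathcal L)$, then $\psi\in D_T$, and $\mathcal Lp_\psi=(A+B)p_\psi$ by (11). So $\mathcal L\subset\overline{A+B}$, which is contained in the generator of $S$. A generator has no proper extension that is a generator. Hence all three operators coincide, which is (a).

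### (c)⇒(a)

Put $g_n=G(n+G)^{-1}$. Then $0\le g_n\le1$, the operator $1-g_n$ is compact, and $g_n\to0$ strongly. By the spectral theorem,
$$g_n[\psi]=\inf_{\phi\in D(G^{1/2})}\Big(\|\psi-\phi\|^2+\tfrac1n\|G^{1/2}\phi\|^2\Big).$$
The same formula holds for $1\otimes g_n$ and $1\otimes G$. Apply it at $V_t\psi$, with test vector $V_t\phi$. By (c), $\|(1\otimes G^{1/2})V_t\phi\|^2\le e^{\omega t}\|G^{1/2}\phi\|^2$. Since $V_t$ is a contraction, we obtain
$$T_t^*g_n\le e^{\omega t}g_n.\tag{16}$$

**A barrier exists.** The operator $x=R_1^*1-g_n$ satisfies $x\le1-g_n$, so its positive part is compact. That positive part is nonzero for large $n$. By (7) and (16), $x$ is a barrier. Let $(K,L)$ and $S$ be as in §4.

**$T$ solves the master equation.** Fix $\psi\in D(K)$ and put $\sigma_t=t^{-1}(T_tp_\psi-p_{C_t\psi})\ge0$. By (11), $\sigma_t\to Bp_\psi$ weak\*. By (16),
$$\limsup_{t\downarrow0}\operatorname{tr}(g_n\sigma_t)\le\omega g_n[\psi]-2\operatorname{Re}\langle K\psi,g_n\psi\rangle=:\delta_n,$$
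and $\delta_n\to0$. Since $1-g_n$ is compact, $\limsup_{t\downarrow0}\operatorname{tr}\sigma_t\le\operatorname{tr}Bp_\psi+\delta_n$ for every $n$. With lower semicontinuity of the trace, this gives $\operatorname{tr}\sigma_t\to\operatorname{tr}Bp_\psi$.

For positive trace class operators, weak\* convergence together with convergence of the traces implies convergence in trace norm. So (1) holds, and $\mathcal L\supset\overline{A+B}$.

**$S$ is honest.** By (9) and (16),
$$\operatorname{tr}\big(g_n(A+B)p_\psi\big)\le\omega g_n[\psi]\qquad(\psi\in D(K)).\tag{17}$$
Fix $\lambda>\omega$. By (2), $Q_\lambda g_n\le g_n$. Hence, for $\rho\ge0$,
$$\operatorname{tr}J_\lambda^k\rho\le\operatorname{tr}(g_n\rho)+\operatorname{tr}\big((1-g_n)J_\lambda^k\rho\big).$$
Let $k\to\infty$, using Lemma 1, and then let $n\to\infty$. By (K3), $S$ is honest and has generator $\overline{A+B}\subset\mathcal L$. Therefore $T=S$.

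### (a)⇒(c)

Let $T$ be the honest minimal solution for $(K,L)$. Fix any $\omega>0$ and write $Q=Q_\omega$.

Call a bounded $f\ge0$ *excessive* if $C_t^*fC_t\le e^{\omega t}f$ for all $t\ge0$. Differentiating $e^{-\omega t}\operatorname{tr}(fU_t\rho)$ shows that this is equivalent to
$$\operatorname{tr}\big(f(\omega-A)\rho\big)\ge0\qquad(\rho\in D(A)_+).$$
Since $J_\omega(\omega-A)=B$, the operator $Qy$ is excessive for every bounded $y\ge0$, and so is $1-Q1$.

We claim that, for bounded $g\ge0$,
$$g-Qg\text{ excessive}\quad\Longrightarrow\quad T_t^*g\le e^{\omega t}g.\tag{18}$$
Indeed, the hypothesis gives $\operatorname{tr}(g(\omega-A-B)\rho)\ge0$ on $D(A)_+$. The same then holds with $rB$ in place of $B$, for $0<r<1$. So $e^{-\omega t}\operatorname{tr}(g\,e^{t(A+rB)}\rho)$ is nonincreasing in $t$ for $\rho\in D(A)_+$. Letting $r\uparrow1$ and using (K1) proves (18).

Fix an injective density operator $\sigma$. For each $\delta>0$ we construct a bounded $g\ge0$ such that
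$$T_t^*g\le e^{\omega t}g,\qquad g\ge1-z\ \text{ for some compact }z,\qquad\operatorname{tr}(\sigma g)\le2\delta.\tag{19}$$

**Truncating the number of jumps.** By honesty, choose $n$ with $\operatorname{tr}(\sigma Q^n1)\le\delta$. The operator
$$w=1-Q^n1=\sum_{k<n}Q^k(1-Q1)$$
is excessive. By telescoping, $\sum_{k\ge0}Q^kw\le n$.

**Removing a compact part.** The operator $y=R^0_\omega\sigma$ is positive, compact and injective, and $C_tyC_t^*\le e^{\omega t}y$. By Douglas's factorisation lemma, $C_ty^{1/2}=y^{1/2}N_t$ with $\|N_t\|^2\le e^{\omega t}$. Put
$$f_m=w^{1/2}\big(1+m\,w^{1/2}yw^{1/2}\big)^{-1}w^{1/2}.$$
Then $0\le f_m\le w$, and $w-f_m$ is compact. The least-squares formula gives
$$f_m[\psi]=\inf_{\eta\in H}\Big(w[\psi-y^{1/2}\eta]+\tfrac1m\|\eta\|^2\Big).$$
Since $y^{1/2}$ has dense range, $f_m\downarrow0$ strongly. Using $N_t\eta$ as a test vector at $C_t\psi$ shows that $f_m$ is excessive.

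Now set
$$g=Q^n1+\sum_{k\ge0}Q^kf_m .$$
The series converges strongly and is bounded by $n$. The operator $g-Qg=Q^n(1-Q1)+f_m$ is excessive, so (18) applies. Also $g\ge Q^n1+f_m=1-(w-f_m)$. Finally, by dominated convergence, $\sum_k\operatorname{tr}(\sigma Q^kf_m)\le\delta$ for large $m$. This proves (19).

**The Hamiltonian.** Take $g^{(j)}$ as in (19) with $\delta=2^{-j}$, and consider the quadratic form
$$G[\psi]=\|\psi\|^2+\sum_{j\ge1}g^{(j)}[\psi].$$
It is lower semicontinuous, hence closed. It is finite on the eigenvectors of $\sigma$, hence densely defined. So it defines a self-adjoint $G\ge1$.

For every $N$ we have $G\ge N-z_N$ with $z_N$ compact. By min–max, the essential spectrum of $G$ is empty, so $G^{-1}$ is compact. Summing the first inequality of (19) over $j$, and using $T_t^*1\le1$, gives (c). ∎

### Proof of the Corollary

The inequality in the Corollary is (17) with $\omega=1$. The argument following (17) uses only that inequality and the stated properties of the $g_n$, so it proves sufficiency. For necessity, apply (a)⇒(c) with $\omega=1$ and differentiate (16) at $t=0$. ∎
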